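\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\IC}{\mathbb C}\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}\newcommand{\IZ}{\mathbb Z}
\newcommand{\tC}{\widetilde C}\newcommand{\tF}{\widetilde F}
\newcommand{\vph}{\varphi}\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Res}{\mathrm{Res}}

\title{Lines on the Dwork Pencils of Odd Degree\\ and their Abel--Jacobi Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lines that move on a Dwork quintic are parametrized by two curves of genus 626,
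which Candelas, de la Ossa, van Geemen and van Straten identified as covers of the
curves of the Wiman pencil. Zagier found analogous families in every odd degree $n$.
We determine how these families sit in the hypersurface. For every odd $n\geq5$ and
every finite value of the parameter, the cycle of pairs of points joined by a line is
rationally equivalent to an explicit combination of the diagonal, the graphs of
$(n-1)!$ automorphisms and products of hyperplane sections. It follows that, for every
smooth member, the kernel of the Abel--Jacobi map of the lines is exactly the part of
the middle cohomology that is invariant under the diagonal symmetries. For the quintic
this proves an expectation of the four authors. The non-invariant part of the Chow
motive is likewise carried by the lines, and the cycle of lines does not deform out of
the pencil. For the quintic we also find the image of the Abel--Jacobi map. It is built
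from 20 and 30 copies of the Jacobians of two genus two quotients of the curve of lines.
\end{abstract}

\tableofcontents

\begin{flushright}\it
Line upon line, line upon line; here a little, and there a little.\\
Isaiah 28:10
\end{flushright}

\section{Introduction}
\subsection{Lines on the cubic threefold and on the Dwork quintics}
The Dwork pencil of degree $n$ consists of the hypersurfaces
$\cM_\psi\subset\IP^{n-1}$ given by
\begin{equation}
Q_\psi~=~\sum_{i=1}^n x_i^n-n\psi\,x_1x_2\cdots x_n~=~0~.
\end{equation}
They are smooth for $\psi^n\neq1$, and each is preserved by the group
$$
\cG~=~\big\{(g_1,\dots,g_n):\ g_i^n=1,\ g_1\cdots g_n=1\big\}\big/\text{scalars}~.
$$

A family of lines on a threefold carries cohomology, since the lines along a loop in
the parameter space sweep out a 3-cycle. The model is the work of Clemens and
Griffiths~\cite{CG}, who recovered the whole intermediate Jacobian of a cubic threefold
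from its surface of lines. Nothing so complete can happen on a quintic, where the
holomorphic 3-form integrates to zero over such cycles and where, in general, the lines
are finite in number.

The Dwork quintics do contain families of lines. Albano and Katz studied these, and
their relation to the generalized Hodge conjecture, on the Fermat quintic~\cite{AK1},
and the existence of families for other $\psi$ follows from van Geemen's special
lines~\cite{AK2}. Musta\c{t}\u{a}~\cite{Mus} proved that there are two families,
parametrized by curves of genus 626. Candelas, de la Ossa, van Geemen and van
Straten~\cite{COGS} parametrized these curves $\tC_{\pm\vph}$ explicitly. They showed
that, for $\psi^5\neq0,1$, they are unramified $\cG$-covers of the smooth genus six
curves $C_{\pm\vph}$ of the Wiman pencil, where $\vph^2=32/\psi^5-3/4$. For later work
on that pencil see~\cite{DFL}. Zagier~\cite{Zag} recast the parametrization in terms of
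points on $\IP^1$ and extended it to all odd $n$. His families have dimension $n-4$,
one more than expected, and by a theorem of Yu~\cite{Yu} no smooth complex hypersurface
of degree $n$ in $\IP^{n-1}$ has a larger one.

These results describe the parameter spaces. They leave open how much of $\cM_\psi$ the
lines account for. In \cite[\S1.5]{COGS} it is proposed that the map
$H^3(\cM_\psi)\to H^1(\tC_\vph)$ has a kernel of dimension four, and that its image
explains certain factors of the zeta function. We know of no earlier proof. We shall
deduce this from an identity of algebraic cycles, valid in every odd degree.

\subsection{The incidence formula}
Except in \S\ref{even}, the degree $n\geq5$ is odd. Let $F_\psi$ be the Fano scheme of
lines on $\cM_\psi$. It has dimension at most $n-4$, and we write
$[F_\psi]=\sum_j\mu_j[F_j]$ for the sum of its components of dimension $n-4$, taken with
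their multiplicities. The \emph{incidence cycle}
$$
\Gamma~=~\sum_j\mu_j\,\big[\{(x,y):\ x\text{ and }y\text{ lie on a line of }F_j\}\big]
$$
has the same dimension, $n-2$, as the diagonal $\Delta$ of $\cM_\psi\times\cM_\psi$ and
the graphs $\Gamma_g$ of the elements $g\in\cG$.

Let $\cR\subset\cG$ be the set of elements whose entries are all distinct. The product
of the $n$-th roots of unity is 1, so $\cR$ has $(n-1)!$ elements. We denote the
hyperplane class by $h$, and its two pull-backs to the product by $h_1$ and $h_2$.

\begin{theorem}\label{T1}
Let the ground field be algebraically closed, of characteristic $0$ or $p>n$. For every
odd $n\geq5$ and every $\psi$ in this field,
\begin{equation}\label{main}
\Gamma~=~\sum_{g\in\cR}(\Gamma_g-\Delta)~+~\Pi_n(h_1,h_2)
\qquad\text{in}\quad\CH_{n-2}(\cM_\psi\times\cM_\psi)~.
\end{equation}
Here $\Pi_n$ is the polynomial with integer coefficients given in \S\ref{chern}. It does
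not depend on $\psi$, and $\Pi_5=20\,h_1h_2(h_1+h_2)$. The divisor swept out by the
lines, counted with multiplicity, has class
$n!\,\big(\frac12+\frac13+\dots+\frac1{n-2}\big)\,h$.
\end{theorem}

The corresponding statement for a smooth Hesse cubic, which contains no lines, is
$\Gamma_g+\Gamma_{g^{-1}}=2\Delta$, a case of the theorem of the square.

\subsection{The Abel--Jacobi map}
Now let $\cM_\psi$ be smooth and complex. Let $p:U\to F_\psi$ be the universal line and
$q:U\to\cM_\psi$ the evaluation map. Sweeping out cycles by lines gives
$b=q_*p^*:H_{n-4}(F_\psi,\IQ)\to H^{n-2}(\cM_\psi,\IQ)$. In the other direction there is
$$
a:\ H^{n-2}(\cM_\psi,\IQ)\longrightarrow H_{n-4}(F_\psi,\IQ)~,\qquad
a(\alpha)=(p_*q^*\alpha)\cap[F_\psi]~.
$$
We use homology because $F_\psi$ may be singular. For a smooth family, $a$ is the usual
Abel--Jacobi map on cohomology followed by Poincar\'e duality. Put
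$$
\Theta~=~\sum_{g\in\cR}(1-g)~\in~\IZ[\cG]~.
$$

\begin{theorem}\label{T2}
Let $n\geq5$ be odd and $\psi^n\neq1$.
\begin{enumerate}
\item[(i)] We have $b\circ a=-\Theta$. The kernel of $a$ is exactly
$H^{n-2}(\cM_\psi,\IQ)^\cG$, which has dimension $n-1$.
\item[(ii)] The non-invariant part of the rational Chow motive of $\cM_\psi$ is a direct
summand of $\bigoplus_j\mathfrak h(\tF_j)(-1)$, where $\tF_j$ is a resolution of $F_j$.
The group $\cG$ acts trivially on $\CH_0(\cM_\psi)$.
\item[(iii)] A first order deformation of $\cM_\psi$ along which the class of $\Gamma$
remains a Hodge class is tangent to the Dwork pencil. In particular the cycle $[F_\psi]$
extends in no other direction.
\end{enumerate}
\end{theorem}

\subsection{The quintic and its zeta function}
For the quintic we can treat the two curves separately, and we can describe the image as
well as the kernel.

\begin{theorem}\label{T3}
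Let $n=5$ and $\psi^5\neq0,1$. The kernel of the Abel--Jacobi map
$H^3(\cM_\psi,\IQ)\to H^1(\tC_\vph,\IQ)$ is the four dimensional invariant part. The
curve $\tC_\vph$ has quotients $A_\vph$ and $B_\vph$ of genus two, and the lines induce
an isomorphism of Hodge structures
\begin{equation}\label{decomp}
H^3(\cM_\psi,\IQ)~\cong~H^3(\cM_\psi,\IQ)^\cG\,\oplus\,
H^1(A_\vph,\IQ)(-1)^{\oplus20}\,\oplus\,H^1(B_\vph,\IQ)(-1)^{\oplus30}~.
\end{equation}
On the last two summands the Abel--Jacobi map multiplies the intersection form of
$\cM_\psi$ by $-15$ and $-10$ respectively.
\end{theorem}

The correspondences that give \eqref{decomp} are defined over
$\IQ(e^{2\pi i/5},\psi,\vph)$. If $\psi$ is algebraic, then at almost all primes of this
field the numerator of the zeta function of $\cM_\psi$ is therefore the product of a
quartic, the 20th power of a quartic coming from $A_\vph$ and the 30th power of a
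quartic coming from $B_\vph$. A factorization of this shape was found by Candelas, de la
Ossa and Rodriguez Villegas~\cite{COV}, using auxiliary curves $\cA$ and $\cB$ of genus
four. Our curves are constructed from the lines, and we shall not need $\cA$ and $\cB$.

\subsection{Layout of this paper}
In \S\ref{families} we recall the parametrization of the lines and draw from it the
dimension estimates that we need. The incidence formula is proved for smooth members in
\S\ref{pairs}. Two ideas there are borrowed. Voisin~\cite{Voi} obtained relations in the
Chow ring of a Calabi--Yau hypersurface by restricting its equation to secant lines, and
the device of blowing up the zeros of a cosection is that of Kiem and Li~\cite{KL}. What
is special to the Dwork pencil is that these zeros are graphs of automorphisms.
Theorem~\ref{T2} is proved in \S\ref{AJ} and Theorem~\ref{T3} in \S\ref{quintic}. In
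\S\ref{special} we treat the singular members, and explain why the degree must be odd.

\section{The families of lines}\label{families}
\subsection{The apolar pairing}
For linear forms in $u,v$ write $[au+bv,\,cu+dv]=ad-bc$. The apolar pairing on binary
forms of degree $n$ is defined by
$$
\langle u^{n-k}v^k,\,u^kv^{n-k}\rangle~=~(-1)^k\binom nk^{-1},
$$
all other pairs of monomials being orthogonal. It is nondegenerate and
$\mathrm{SL}_2$-invariant, and
$\langle\lambda^n,\lambda_1\cdots\lambda_n\rangle=\prod_i[\lambda,\lambda_i]$ for linear
forms $\lambda,\lambda_i$. For odd $n$ it is alternating. So the product
$f=\lambda_1\cdots\lambda_n$ is orthogonal both to itself and to each $\lambda_i^n$.
Thus, for any scalars $a_i$,
\begin{equation}\label{key}
\big\langle\,Q_\psi(a_1\lambda_1,\dots,a_n\lambda_n),\ \lambda_1\cdots\lambda_n\,
\big\rangle~=~0~.
\end{equation}

\subsection{Parametrization and dimension}\label{param}
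A line $x_i=\ell_i(u,v)$ lies in $\cM_\psi$ when
\begin{equation}\label{line}
\ell_1^n+\dots+\ell_n^n~=~n\psi\,\ell_1\cdots\ell_n~.
\end{equation}
We claim that, for every $\psi$,
\begin{equation}\label{dim}
\dim\{\text{lines of $\cM_\psi$ on which exactly $j$ coordinates vanish}\}
~\leq~n-4-j~.
\end{equation}
Collect the nonzero $\ell_i$ into $r\geq2$ blocks of proportional forms, writing
$\ell_i=a_iL_t$ for the $m_t$ indices in block $t$. The powers $L_1^n,\dots,L_r^n$ are
linearly independent, by Vandermonde's determinant.

Suppose first that $j>0$ or $\psi=0$. Then \eqref{line} says that $\sum a_i^n=0$ in each
block. Each block gives a point on a Fermat hypersurface of dimension $m_t-2$, and the
line lies in the $\IP^{r-1}$ spanned by these points. These are the familiar lines of a
Fermat hypersurface, and they depend on $\sum_t(m_t-2)+2(r-2)=n-4-j$ parameters.

Now let $j=0$ and $\psi\neq0$. Then $f=\prod L_t^{m_t}$ is a combination
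$\sum C_tL_t^n$, which forces $r\geq3$. Up to projective transformations, the zeros of
the $L_t$ depend on $r-3$ parameters. Fix the $L_t$ and scale the $a_i$ by a common
factor so that $n\psi\prod a_i=1$. The numbers $c_i=a_i^n$, which determine the line up
to finitely many choices, satisfy
\begin{equation}\label{ci}
\sum_{i\in\text{block }t}c_i=C_t\quad(1\leq t\leq r)~,\qquad
(n\psi)^n\prod_ic_i=1~.
\end{equation}
The linear equations define an affine space of dimension $n-r$. If $r<n$, some $c_i$ is
not constant on it, so the last equation is a nontrivial condition. This leaves at most
$(r-3)+(n-r-1)=n-4$ parameters.

If $r=n$, take $L_i=u-z_iv$ and $f_i=f/L_i$. Pairing $f=\sum c_iL_i^n$ with $vf_i$ gives
$$
c_i=\frac{R_i}{P_i}~,\qquad\text{where}\quad R_i=\langle uf_i,vf_i\rangle~,\quad
P_i=\prod_{k\neq i}(z_i-z_k)~.
$$
So the lines are
\begin{equation}\label{zag}
x_i=(R_i/P_i)^{1/n}\,(u-z_iv)~,\qquad\text{with}\quad
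(n\psi)^n\prod_iR_i=\prod_iP_i~,
\end{equation}
the roots being chosen to have product $1/n\psi$. This is the parametrization of
\cite{COGS,Zag}. The expression $R_i$ is an invariant of $f_i$, and it is nonzero for
$f_i=(uv)^{(n-1)/2}$. As $(n-1)/2\geq2$, no $R_i$ vanishes identically on $z_1=z_2$,
whereas $\prod P_i$ does. The equation in \eqref{zag} is therefore nontrivial, and again
there are at most $n-4$ parameters. This proves \eqref{dim}.

\subsection{Variation with $\psi$}\label{flat}
Let $\cF\subset\mathrm{Gr}(2,n)\times\mathbb A^1$ be the relative Fano scheme, and let
$\cF^\circ$ be the open set of lines that lie in no coordinate hyperplane. By
\eqref{key}, the restriction of $Q_\psi$ to any such line of $\IP^{n-1}$ is orthogonal to
the nonzero form $\prod\ell_i$. So $\cF^\circ$ is locally defined by $n$ equations,
rather than $n+1$, in a smooth variety of dimension $2n-3$. Its fibres have dimension at
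most $n-4$. Hence it is a local complete intersection, flat over $\mathbb A^1$. By
\eqref{dim} the fibres of $\cF\setminus\cF^\circ$ have dimension at most $n-5$. It
follows that the cycles $[F_\psi]$ are the fibres of a single cycle on $\cF$, namely the
closure of $[\cF^\circ]$.

\section{Pairs of points on a line}\label{pairs}
In this section $\psi^n\neq1$, and we abbreviate $\cM_\psi$ to $\cM$.

\subsection{Blowing up $\cM\times\cM$}
A pair of points $x,y$ gives linear forms $\ell_i=x_iu+y_iv$. These are sections of the
bundle $N=\cO(1,0)\oplus\cO(0,1)$ on $\cM\times\cM$. Forms of degree $n$ are sections of
$$
\Sym^nN=\cO(n,0)\oplus E\oplus\cO(0,n)~,\qquad E=\bigoplus_{k=1}^{n-1}\cO(n-k,k)~,
$$
and the apolar pairing takes values in $\cO(n,n)$.

We wish to give $\ell_i$ a direction even where it vanishes. On the fibre product of $n$
copies of $\IP(N)$ there are tautological line subbundles
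$\Lambda_1,\dots,\Lambda_n\subset N$. Let $Y$ be defined in this fibre product by the $n$
conditions $\ell_i\in\Lambda_i$, and let $\pi:Y\to\cM\times\cM$ be the projection.

The coordinate hyperplanes cut out a normal crossing divisor on $\cM$, because their
intersections with $\cM$ are Fermat hypersurfaces. So those $x_i$ and $y_i$ that vanish
at a point of $\cM\times\cM$ belong to a system of local coordinates there. In these
coordinates $Y$ is a product of blown up planes and an affine space. Thus $Y$ is smooth
of dimension $2n-4$, and $\pi$ is birational. Over a point where exactly $j$ of the
$\ell_i$ vanish, the fibre of $\pi$ is $(\IP^1)^j$.

Put $e_i=c_1(\Lambda_i)$. The class of $Y$ in the fibre product is
$\prod_i(h_1+h_2-e_i)$. We have $e_i(h_1+h_2-e_i)=h_1h_2$, and $e_i$ has degree $-1$ on
the fibres of the $i$-th copy of $\IP(N)$. Hence
\begin{equation}\label{push}
\pi_*\prod_ie_i^{k_i}=\prod_i\beta_{k_i}~,\qquad
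\beta_0=1~,\quad\beta_1=0~,\quad
\beta_k=-h_1h_2\sum_{t=0}^{k-2}h_1^th_2^{k-2-t}\quad(k\geq2)~.
\end{equation}

\subsection{A section and a cosection}
The form $Q_\psi(ux+vy)$ has no terms in $u^n$ or $v^n$, since $x$ and $y$ lie on $\cM$.
It is therefore a section $s$ of $E$, which we pull back to $Y$. Pairing with
$\lambda_1\cdots\lambda_n$, where $\lambda_i$ is a local generator of $\Lambda_i$,
defines a map
$$
\sigma:\ E\longrightarrow L=\cO(n,n)\otimes(\Lambda_1\otimes\dots\otimes\Lambda_n)^{-1}~,
$$
and \eqref{key} says that $\sigma(s)=0$. We need three facts about the zero schemes
$Z(s)$ and $Z(\sigma)$ in $Y$.

\smallskip\noindent\emph{The scheme $Z(s)$ has dimension $n-2$.}
The section $s$ vanishes when $x=y$, or when the line through $x$ and $y$ lies in $\cM$.
By \eqref{dim}, the pairs of either kind for which exactly $j$ of the $\ell_i$ vanish
form a set of dimension at most $n-2-j$. The fibres of $\pi$ add $j$ to this.

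\smallskip\noindent\emph{The scheme $Z(\sigma)$ is a disjoint union of smooth varieties
$Z_g$, for $g\in\cR$, and $\pi$ maps $Z_g$ isomorphically onto $\Gamma_g$.}
The map $\sigma$ vanishes where the $n-1$ middle coefficients of
$\lambda_1\cdots\lambda_n$ vanish. At such a point the coefficient of $v^n$ is nonzero,
for otherwise every $\lambda_i$ would be a multiple of $u$, and $y$ would be zero. The
same holds for the coefficient of $u^n$. So near this point we may take
$\lambda_i=u+\tau_iv$, with $\tau_i\neq0$. Then $Y$ is given by $y_i=\tau_ix_i$, and
$Z(\sigma)$ by the vanishing of the first $n-1$ elementary symmetric functions of the
$\tau_i$.

The solutions of the latter equations are $\tau_i=\tau g_i$, with $g\in\cR$. The $\tau_i$
are distinct there, so the symmetric functions have independent differentials in the
space of the $\tau_i$. They therefore generate, locally, the same ideal as the functions
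$g_1\tau_i-g_i\tau_1$. The remaining equations $y_i=\tau g_ix_i$ say that $y=gx$, and
they determine $\tau$. Since $g$ preserves $Q_\psi$, this subscheme is isomorphic to
$\cM$.

\smallskip\noindent\emph{The schemes $Z(s)$ and $Z(\sigma)$ are disjoint.}
On $Z_g$ the product $\prod\ell_i$ has no middle terms. So the equation $s=0$ becomes
$$
\sum_ix_i^n\,g_i^k=0\qquad(1\leq k\leq n-1)~.
$$
As the $g_i$ run through all the $n$-th roots of unity, the $x_i^n$ must be equal, and we
may take them to be 1. Then $Q_\psi(x)=0$ gives $\psi\prod x_i=1$, so $\psi^n=1$,
contrary to assumption.

\subsection{The Chern class calculation}\label{chern}
Let $\rho:Y'\to Y$ be the blow up of $Z(\sigma)$, with exceptional divisor $D$. On $Y'$
the map $\sigma$ becomes a surjection $E\to L(-D)$. Its kernel $K$ is a subbundle of rank
$n-2$, and $s$ is a section of $K$. The zero scheme of this section is unchanged by the
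blow up, and it has codimension $n-2$ in the smooth variety $Y'$. So by
\cite[\S14.1]{Ful}, with $l=c_1(L)$,
$$
[Z(s)]~=~c_{n-2}(K)~=~\left\{\frac{c(E)}{1+l-D}\right\}_{n-2}
=~\sum_{k=0}^{n-2}D^k\left\{\frac{c(E)}{(1+l)^{k+1}}\right\}_{n-2-k},
$$
where a subscript selects the part of that degree. The centre of the blow up has
codimension $n-2$. Hence $\rho_*D^k=0$ for $0<k<n-2$, while
$\rho_*D^{n-2}=(-1)^{n-3}[Z(\sigma)]$. Since $n$ is odd, we find on $Y$ that
\begin{equation}\label{onY}
[Z(s)]~=~\sum_{g\in\cR}[Z_g]~+~\left\{\frac{c(E)}{1+l}\right\}_{n-2}.
\end{equation}

The Chern roots of $E$ are $r_k=(n-k)h_1+kh_2$, and $l=n(h_1+h_2)-e$, where $e=\sum e_i$.
As a polynomial in $h_1,h_2,e$, the last term of \eqref{onY} is
$\big(\prod r_k-\prod(r_k-l)\big)/l$. Now $r_k-l=-(r_{n-k}-e)$, and the number of factors
is even. So this polynomial is
$$
\Psi(h_1,h_2,e)~=~
\frac{\prod_{k=1}^{n-1}r_k-\prod_{k=1}^{n-1}(r_k-e)}{n(h_1+h_2)-e}~.
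$$
We define $\Pi_n=\pi_*\Psi$, evaluated by the rule \eqref{push}. This is a symmetric
polynomial of degree $n-2$ in $h_1,h_2$. Since $\Psi$ is divisible by $e$, it is
divisible by $h_1h_2$.

Next we apply $\pi_*$ to the left of \eqref{onY}. A component of $Z(s)$ on which some
$\ell_i$ vanishes has an image of dimension at most $n-3$, and contributes nothing.
Elsewhere $\pi$ is an isomorphism. Away from the diagonal, the zero scheme of $s$ in
$\cM\times\cM$ is the inverse image of $F_\psi$ under the smooth map that sends two
distinct points of $\IP^{n-1}$ to the line joining them. So the multiplicities there are
the $\mu_j$, and we obtain
$$
\Gamma+\mu\Delta~=~\sum_{g\in\cR}\Gamma_g+\Pi_n(h_1,h_2)
$$
for some integer $\mu$. To find $\mu$, push forward to the first factor. The cycle
$\Gamma$ gives zero, because the lines sweep out a set of dimension at most $n-3$. So
does $\Pi_n$, being divisible by $h_1$. Thus $\mu=(n-1)!$, and this is \eqref{main}.

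\subsection{The degree of the ruled divisor}\label{degree}
Multiply \eqref{main} by $h_2$ and push forward to the first factor. On the left we get
the divisor swept out by the lines. On the right the terms $\Gamma_g-\Delta$ give zero,
and $\Pi_n$ gives $n\gamma h$, where $\gamma$ is the coefficient of $h_1h_2^{n-3}$.

Modulo $h_1^2$, the rule \eqref{push} gives $\pi_*e=0$ and $\pi_*e^k=-nh_1h_2^{k-1}$ for
$k\geq2$. With
$$
\Psi_0(e)=\Psi(0,1,e)=\frac{(n-1)!-\prod_{k=1}^{n-1}(k-e)}{n-e}
$$
we therefore have
$$
\gamma=n\big(\Psi_0'(0)-\Psi_0(1)\big)=(n-1)!\sum_{k=1}^{n-1}\frac1k-n\,(n-2)!
=(n-1)!\sum_{k=2}^{n-2}\frac1k~.
$$
For $n=5$ this is 20, and symmetry gives $\Pi_5=20\,h_1h_2(h_1+h_2)$. The ruled surface
has class $100h$ and degree 500. Theorem~\ref{T1} is now proved for $\psi^n\neq1$.

\section{What the lines carry}\label{AJ}
From here until \S\ref{special}, the hypersurface $\cM=\cM_\psi$ is smooth and complex.

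\subsection{The non-invariant classes}
The universal line over a resolution $\tF_j$ defines a correspondence $a_j$ from $\cM$ to
$\tF_j$, with transpose $b_j$, and $\Gamma=\sum\mu_j\,b_j\circ a_j$. The class
$a(\alpha)$ is the image in $H_{n-4}(F_\psi)$ of
$\sum\mu_j\,a_j(\alpha)\cap[\tF_j]$. So $b\circ a$ is the action of $\Gamma$ on
$H^{n-2}(\cM)$. A polynomial in $h_1,h_2$ acts as zero on cohomology of odd degree, and
$\cR$ is stable under inversion. Thus \eqref{main} gives
$$
b\circ a~=~-\Theta~.
$$
On the eigenspace $H_\chi\subset H^{n-2}(\cM,\IC)$ of a character $\chi$ of $\cG$, the
operator $\Theta$ is multiplication by
\begin{equation}\label{theta}
\theta(\chi)~=~\sum_{g\in\cR}\big(1-\mathrm{Re}\,\chi(g)\big)~.
\end{equation}
This is positive unless $\chi$ is 1 on all of $\cR$. But $\cR$ generates $\cG$. Indeed,
let $\zeta$ be a primitive $n$-th root of unity. Two elements of $\cR$ that differ by
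exchanging the entries $1$ and $\zeta$, in positions $i$ and $k$, have a quotient with
$\zeta^{\pm1}$ in these positions and 1 elsewhere. Such quotients generate $\cG$. So
$\theta(\chi)>0$ for $\chi\neq1$, and the kernel of $a$ consists of invariant classes.

\subsection{The invariant classes}\label{inv}
We recall Griffiths' description of the cohomology~\cite{Gri}. Let
$\Omega=\sum(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_n$. For $\psi=0$, a basis of
$H^{n-2}(\cM_0,\IC)$ is given by the classes
\begin{equation}\label{basis}
\Res\ \frac{x_1^{w_1-1}\cdots x_n^{w_n-1}\,\Omega}{Q_0^{\,k}}~,\qquad
1\leq w_i\leq n-1~,\quad\sum_iw_i=kn~.
\end{equation}
Such a class has Hodge type $(n-1-k,\,k-1)$ and character $\chi_w(g)=\prod g_i^{w_i}$.
The invariant ones are the $n-1$ classes with $w=(k,\dots,k)$. The representation of
$\cG\rtimes\cS_n$, and the Hodge numbers of the $H_\chi$, are the same for all smooth
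members. Up to nonzero constants, the invariant classes in \eqref{basis} are the
derivatives at $\psi=0$, of orders $0,\dots,n-2$, of the holomorphic form
$\omega=\Res\,\Omega/Q_\psi$. So these derivatives span the invariant cohomology for all
small $\psi$.

Resolve the components of the closure of $\cF^\circ$. Over the complement $S$ of a finite
set of values of $\psi$, this gives a smooth family whose fibres are resolutions of the
$F_j$. Together the $a_j$ form a map of local systems on $S$. They lower Hodge type by
$(1,1)$, so they annihilate $\omega$, and hence all its derivatives. Their common kernel
is a local system on the connected set $S$, and it contains the invariant cohomology for
small $\psi\in S$. So it does so for all $\psi\in S$, and there $a$ vanishes on invariant
classes.

Now let $\psi_0^n\neq1$ be arbitrary, and let $\alpha$ be an invariant class on
$\cM_{\psi_0}$. Over a small disc about $\psi_0$, the class $\alpha$ extends to the family
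of hypersurfaces, and the part $\cF'$ of $\cF$ over the disc deformation retracts onto
$F_{\psi_0}$. By \S\ref{flat} the cycles $[F_\psi]$ are homologous in $\cF'$. So the class
$$
(p_*q^*\alpha)\cap[F_\psi]~\in~H_{n-4}(\cF',\IQ)=H_{n-4}(F_{\psi_0},\IQ)
$$
does not depend on the point $\psi$ of the disc. It vanishes for $\psi\in S$, and
therefore also for $\psi=\psi_0$. This proves part (i) of Theorem~\ref{T2}.

\subsection{Chow groups}
Let $\varepsilon\in\IQ[\cG]$ be the average of the elements of $\cG$. Since
$\theta(\chi)\neq0$ for $\chi\neq1$, there is an element $\Theta'\in\IQ[\cG]$ with
$\Theta\Theta'=1-\varepsilon$ and $\varepsilon\Theta'=0$. The class $h$ is invariant, so
$\Pi_n\circ\Theta'=0$. Composing \eqref{main} with $\Theta'$ gives
$$
1-\varepsilon~=~-\sum_j\mu_j\,b_j\circ a_j\circ\Theta'
\qquad\text{in}\quad\CH_{n-2}(\cM\times\cM)_\IQ~.
$$
So the identity of the motive $(\cM,1-\varepsilon)$ factors through
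$\bigoplus\mathfrak h(\tF_j)(-1)$. In concrete terms, with rational coefficients every
algebraic cycle on $\cM$ is rationally equivalent to an invariant cycle plus a
combination of subvarieties that are ruled by lines.

The $a_j$ lower the dimension of cycles by one, so $1-\varepsilon$ annihilates
$\CH_0(\cM)_\IQ$. By Roitman's theorem~\cite{Roi}, the torsion of $\CH_0(\cM)$ is that of
the Albanese variety, which is zero. Hence $\cG$ acts trivially on $\CH_0(\cM)$ itself.
This proves part (ii).

\subsection{Deformations}
Let $\xi\in H^1(T_\cM)$ be a first order deformation along which $\Gamma$ remains a Hodge
class. Then contraction with $\xi$ commutes with the action of $\Gamma$ on
$\bigoplus H^{p,q}$. Since $\Theta\omega=0$, we get $\Theta(\xi\cdot\omega)=0$. So
$\xi\cdot\omega$ lies in the one dimensional space $H^{n-3,1}(\cM)^\cG$. The map
$\xi\mapsto\xi\cdot\omega$ is an isomorphism because $\omega$ has no zeros, and so $\xi$
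is confined to the line of invariant deformations.

This line is the tangent to the pencil. The invariant part of the Jacobian ideal in
degree $n$ is spanned by the $x_i^n-\psi\,x_1\cdots x_n$, so it does not contain
$x_1\cdots x_n$. This proves part (iii).

\section{The curves of genus 626}\label{quintic}
\subsection{Separating the two families}
Let $n=5$ and $\psi^5\neq0,1$. We use the following facts from
\cite[\S\S2--4 and \S6.4]{COGS}.
\begin{itemize}
\item The one dimensional families of lines are $\tC_\vph$ and $\tC_{-\vph}$. Each is
preserved by $\cG\rtimes\cA_5$, and odd permutations exchange them.
\item The group $\cG$ acts freely on the connected curve $\tC_\vph$, with quotient
$C_\vph$.
\item Each Pl\"ucker coordinate has $2\cdot125$ zeros on $\tC_\vph$, all simple.
\item The representation of $\cA_5$ on the holomorphic 1-forms of $C_\vph$ is the
restriction of the irreducible six dimensional representation of $\cS_5$. Its character
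takes the values $6,-2,0$ on elements of order $1,2,3$.
\end{itemize}
By the last fact, the quotient of $C_\vph$ by a subgroup of $\cA_5$ of order 2 or 3 has
genus two, and its quotient by a subgroup of order 4 or 6 is rational.

Each family sweeps out a surface of degree 250, counted with multiplicity. By symmetry
the two occur equally often in $[F_\psi]$. Comparison with the total of 500 in
\S\ref{degree} shows that $[F_\psi]=[\tC_\vph]+[\tC_{-\vph}]$, the two terms coinciding if
$\vph=0$. So the maps $a_\pm:H^3(\cM)\to H^1(\tC_{\pm\vph})$ and their transposes $b_\pm$
satisfy
\begin{equation}\label{sum}
b_+a_++b_-a_-~=~-\Theta~.
\end{equation}

The character $\chi_w$ depends on $w\in(\IZ/5\IZ)^5$ only modulo $(1,1,1,1,1)$. Up to
permutations and nonzero multiples there are four types.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Type & $w$ & Number of characters & $\dim H_\chi$ & $\theta(\chi)$\\ \hline\hline
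trivial & $(0,0,0,0,0)$ & 1 & 4 & 0\\ \hline
$A$ & $(1,4,0,0,0)$ & 40 & 2 & 30\\ \hline
$B$ & $(1,1,4,4,0)$ & 60 & 2 & 20\\ \hline
remaining & $(0,1,2,3,4)$ & 24 & 0 & not needed\\ \hline
\end{tabular}
\end{center}
The dimensions are read off from \eqref{basis}. For type $A$, the character $g_1/g_2$
takes each primitive fifth root of unity six times on $\cR$, so $\theta=24+6$. For type
$B$, the character $g_1g_2/g_3g_4$ takes the value 1 eight times and each primitive root
four times, so $\theta=24-4$.

In the first three rows $w$ is fixed by a transposition $\tau$. This fixes the monomials
of character $\chi$ in \eqref{basis} and changes the sign of $\Omega$, so it acts on
$H_\chi$ as $-1$. The operator $b_+a_+$ preserves $H_\chi$, and its conjugate by $\tau$ is
$b_-a_-$. So the two terms of \eqref{sum} are equal, and
\begin{equation}\label{half}
b_+a_+=-15\quad\text{on type }A~,\qquad b_+a_+=-10\quad\text{on type }B~.
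\end{equation}
Thus $a_+$ is injective on the non-invariant classes, and it multiplies the intersection
form by these two numbers. An invariant class is fixed by $\cG\rtimes\cA_5$, so its image
lies in $H^1(C_\vph)^{\cA_5}=0$. The kernel of $a_+$ is therefore the four dimensional
invariant part.

\subsection{The image of the Abel--Jacobi map}
For the characters $\chi$ displayed in the table, define subgroups
$S_\chi\subset N_\chi\subset\cA_5$ by
$$
\begin{array}{lll}
\text{type }A:\quad & S_\chi=\langle(345)\rangle~,\quad
& N_\chi=\langle(345),\,(12)(34)\rangle~,\\[3pt]
\text{type }B: & S_\chi=\langle(12)(34)\rangle~,\quad
& N_\chi=\langle(12)(34),\,(13)(24)\rangle~.
\end{array}
$$
The group $S_\chi$ fixes $\chi$, and the other elements of $N_\chi$ take it to
$\chi^{-1}$. We use the same groups for the powers of $\chi$, and conjugate groups for the
other characters of each type. The generator of $S_\chi$ is a product of two
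transpositions that fix $w$, so it acts trivially on $H_\chi$. Hence $a_+(H_\chi)$ lies in
$$
V_\chi~=~\big\{\eta\in H^1(\tC_\vph,\IC):\ \eta\text{ has character $\chi$ and is
fixed by }S_\chi\big\}~.
$$
This is an eigenspace for the cyclic cover of degree five
$$
\tC_\vph/(\ker\chi\rtimes S_\chi)~\longrightarrow~C_\vph/S_\chi~.
$$
Since $\cG$ acts freely, the stabilizer of a point in $\cG\rtimes S_\chi$ has order prime
to five. So the cover is unramified. Its base has genus two, so each nontrivial eigenspace
has dimension two. By \eqref{half} we conclude that $a_+(H_\chi)=V_\chi$. The image of
$a_+$ is the sum of the hundred planes $V_\chi$ of types $A$ and $B$.

\subsection{The curves $A_\vph$ and $B_\vph$}
We define $A_\vph$ and $B_\vph$ to be the quotients
$$
\tC_\vph/(\ker\chi\rtimes N_\chi)
$$
for the displayed characters of types $A$ and $B$. The eight dimensional space
$V=V_\chi\oplus V_{\chi^2}\oplus V_{\chi^3}\oplus V_{\chi^4}$ is defined over $\IQ$. It
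carries an action of the dihedral group generated by an element $g\in\cG$ with
$\chi(g)\neq1$ and by the involution $\iota$ of $N_\chi/S_\chi$. As $C_\vph/N_\chi$ is
rational, the first cohomology of our quotient curve is $V^\iota$. The involution
exchanges $V_{\chi^k}$ with $V_{\chi^{-k}}$, so $V^\iota$ has dimension four and the curve
has genus two.

A vector in $V^\iota\cap gV^\iota$ is fixed by two distinct reflections, hence by $g$, and
so is zero. Thus $V=V^\iota\oplus gV^\iota$ is a sum of two copies of the cohomology of
the curve. The characters of type $A$ generate 10 cyclic groups and those of type $B$
generate 15, and $\cA_5$ permutes each set transitively. So the image of $a_+$ is
$$
H^1(A_\vph,\IQ)^{\oplus20}\oplus H^1(B_\vph,\IQ)^{\oplus30}~.
$$
By \eqref{half}, $b_+$ maps it isomorphically onto the non-invariant part of
$H^3(\cM,\IQ)$. This completes the proof of Theorem~\ref{T3}.

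\section{Singular members and even degree}\label{special}
\subsection{The case $\psi^n=1$}
Here $Z(s)$ and $Z(\sigma)$ meet, so we argue by specialization. By \S\ref{pairs}, the
formulas of Theorem~\ref{T1} hold on the geometric generic fibre of the pencil.
Specialization preserves rational equivalence \cite[\S20.3]{Ful}. The diagonal, the graphs
and the hyperplane classes specialize to their counterparts on the singular member. By
\S\ref{flat} so does $[F_\psi]$, and with it $\Gamma$ and the ruled divisor, which are
obtained from $[F_\psi]$ by flat pull-back and proper push-forward. This completes the
proof of Theorem~\ref{T1}.

\subsection{The case of even $n$}\label{even}
The assumption that $n$ is odd cannot be removed. Let $n\geq6$ be even, and consider a
complex line on some $\cM_\psi$, $\psi\neq0$, that lies in no coordinate hyperplane. In
the notation of \S\ref{param} we have $f=\sum C_tL_t^n$, and so $\langle f,f\rangle=0$.

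No multiplicity $m_t$ exceeds $n/2$. For if $m_1>n/2$ then $r-1<m_1$, so
$L_2^n,\dots,L_r^n$ are independent modulo $L_1^{m_1}$, and $f$ would be a multiple of
$L_1^n$. It follows that the $n$ linear factors $\lambda_i$ of $f$ can be matched in pairs
with no pair inside a block.

Now sum the products $\prod[\lambda_i,\lambda_k]^2$ over all matchings. The result is a
nonzero quadratic invariant of binary forms of degree $n$, hence a multiple of
$\langle f,f\rangle$. By what was just said it is positive when the $L_t$ are real and
distinct. So $\langle f,f\rangle=0$ is a nontrivial condition, and the zeros of the $L_t$
depend on at most $r-4$ parameters. By \eqref{ci} these lines, for all $\psi\neq0$ taken
together, form a set of dimension at most $(r-4)+(n-r)=n-4$.

Each of them lies on only one member of the pencil, and the lines in coordinate
hyperplanes depend on $n-5$ parameters as before. So for general $\psi$ every component of
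$F_\psi$ has dimension at most $n-5$, and its resolution has no holomorphic $(n-4)$-forms.
The Abel--Jacobi map of any family of lines then annihilates the whole of
$H^{n-3,1}(\cM_\psi)$, although only a one dimensional subspace of this is invariant.

\begin{thebibliography}{99}
\bibitem{AK1} A.~Albano and S.~Katz, ``Lines on the Fermat quintic threefold and the
infinitesimal generalized Hodge conjecture,'' \emph{Trans. Amer. Math. Soc.}
\textbf{324} (1991) 353--368.
\bibitem{AK2} A.~Albano and S.~Katz, ``van Geemen's families of lines on special quintic
threefolds,'' \emph{Manuscripta Math.} \textbf{70} (1991) 183--188.
\bibitem{COGS} P.~Candelas, X.~de la Ossa, B.~van Geemen and D.~van Straten, ``Lines on
the Dwork pencil of quintic threefolds,'' \emph{Adv. Theor. Math. Phys.} \textbf{16}
(2012) 1779--1836. Section numbers refer to arXiv:1206.4961.
\bibitem{COV} P.~Candelas, X.~de la Ossa and F.~Rodriguez Villegas, ``Calabi--Yau
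manifolds over finite fields II,'' arXiv:hep-th/0402133.
\bibitem{CG} C.~H.~Clemens and P.~A.~Griffiths, ``The intermediate Jacobian of the cubic
threefold,'' \emph{Ann. of Math.} \textbf{95} (1972) 281--356.
\bibitem{DFL} I.~Dolgachev, B.~Farb and E.~Looijenga, ``Geometry of the Wiman pencil, I:
algebro-geometric aspects,'' arXiv:1709.09256.
\bibitem{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Gri} P.~A.~Griffiths, ``On the periods of certain rational integrals I, II,''
\emph{Ann. of Math.} \textbf{90} (1969) 460--541.
\bibitem{KL} Y.-H.~Kiem and J.~Li, ``Localizing virtual cycles by cosections,''
\emph{J. Amer. Math. Soc.} \textbf{26} (2013) 1025--1050.
\bibitem{Mus} A.~Musta\c{t}\u{a}, ``Degree 1 curves in the Dwork pencil and the mirror
quintic,'' \emph{Math. Ann.} \textbf{355} (2013) 97--130, arXiv:math/0311252.
\bibitem{Roi} A.~A.~Roitman, ``The torsion of the group of 0-cycles modulo rational
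equivalence,'' \emph{Ann. of Math.} \textbf{111} (1980) 553--569.
\bibitem{Voi} C.~Voisin, ``Chow rings and decomposition theorems for families of K3
surfaces and Calabi--Yau hypersurfaces,'' \emph{Geom. Topol.} \textbf{16} (2012) 433--473.
\bibitem{Yu} C.~Yu, ``Dimensions of Fano schemes of lines on hypersurfaces,''
arXiv:2610.38812.
\bibitem{Zag} D.~Zagier, ``Lines on the Dwork quintic pencil and its higher degree
analogues,'' \emph{J. Differential Geom.} \textbf{97} (2014) 177--189.
\end{thebibliography}
\end{document}
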